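# Exact Degrees of Freedom of Sparse Noncoherent MIMO Channels for All Array Sizes, Path Numbers, and Block Lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the degrees of freedom (DoF) of the block-fading channel with $K$ propagation paths between two arbitrary linear arrays, when neither terminal has prior channel state information (CSI). Xiong, Zhao, Liu, Jin, and Zhang solved this problem for $N_r\ge K+1$ receive antennas, $N_t\ge\max\{K,2\}$ transmit antennas, and block length $T\ge K$. We remove all three restrictions, and we allow any joint density of the path parameters with finite gain power. With $M=\min\{N_t,N_r,K,T\}$ and $M_0=\min\{M,\lfloor T/2\rfloor\}$,

$$
2T\cdot{\rm DoF}=\max\Big\{2M_0(T-M_0),\ 2M(T-M)+\min\{2MN_r-4K+\varepsilon,\ 2MK-3K,\ 2MN_t-\gamma\}\Big\}.
$$

The integers $\varepsilon\in\{0,1\}$ and $\gamma\in\{3,5\}$ are given explicitly. Outside the previously known range, the DoF can depend on the element positions, and a nonuniform transmit array can be strictly better than a uniform one.

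## I. Introduction

### A. Background and Related Works

Without CSI, some dimensions of the received signal are spent on the unknown channel. For independent Rayleigh block fading, Zheng and Tse [2] found the capacity pre-log $m(1-m/T)$, where $m=\min\{N_t,N_r,\lfloor T/2\rfloor\}$. Ngo, Yang, and Guillaud [3] extended this value to channel matrices with finite power and finite differential entropy. A channel made of a few paths has a singular distribution, so these results do not cover it. For structured channels, Jacobian ranks give achievable pre-logs [4], [5]. Converses are harder, because the input may degenerate as the signal-to-noise ratio (SNR) grows.

The closest work is that of Xiong, Zhao, Liu, Jin, and Zhang [1]. They consider linear arrays, independent directions, and independent Gaussian gains. Their Theorem 1 gives the DoF $1-1/T$ for $K=1$ and $K(1-3/(2T))$ for $K\ge2$, provided that

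$$
N_r\ge K+1,\qquad N_t\ge\max\{K,2\},\qquad T\ge K. \tag{1}
$$

Under (1), every path can carry its own stream. Once there are more paths than streams, the surplus paths also reveal information about the precoder. Counting this information is an interpolation problem, and the expected parameter count is not always correct.

Three earlier results from algebraic geometry bear on this problem. We use the secant dimensions of $\mathbb P^1\times\mathbb P^1\times\mathbb P^1$, found by Catalisano, Geramita, and Gimigliano [6] and reproved by Baur and Draisma [7]. We adapt the stationarity argument of Ådlandsvik [8], in the form given by Blomenhofer and Casarotti [9]. Finally, the complex polynomial version of our Lemma 2 is Sacchiero's theorem that a general rational curve has a balanced normal bundle [10], [11].

### B. Contributions of this Paper

1. We give the exact DoF for every $(K,N_t,N_r,T)$ and every pair of linear arrays. The path parameters need not be independent, and the gains need not be Gaussian.
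2. We find every way in which the element positions affect the DoF. Only uniform spacing and central symmetry matter.
3. We prove a converse that tracks all relevant singular values of the input, where [1] tracks two. It converts Jacobian ranks into bounds valid for all SNR-dependent inputs.

Section II states the result. Sections III and IV give achievability and the converse, Section V discusses examples, and Section VI concludes. The longer proofs are in the appendices.

### Notations

We abbreviate $t=N_t$, $n=N_r$, and $R=\min\{n,K\}$. The imaginary unit is $\mathrm i$, and $x^+=\max\{x,0\}$. The space of complex polynomials of degree less than $k$ is $P_k$. The symbol $\dim$ and all Jacobian ranks refer to real dimension, while $\dim_{\mathbb C}$ and matrix ranks refer to complex dimension. "Generic" means outside a Lebesgue null set. An analytic family of matrices on a connected domain attains its maximal rank generically. Discrete and differential entropy are $\mathsf H$ and $h$.

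## II. Channel Model and the Main Result

For $\nu\in\{r,t\}$, fix distinct real positions $x_{\nu,1},\dots,x_{\nu,N_\nu}$, and put $a_\nu(u)=N_\nu^{-1/2}(e^{2\pi\mathrm i x_{\nu,j}u})_j$. One block of the channel is

$$
Y=\sqrt\rho\,HX+N,\qquad H=\sum_{k=1}^K\alpha_k\,a_r(u_k)\,a_t(v_k)^H .
$$

The input $X\in\mathbb C^{t\times T}$ satisfies $\mathbb E\|X\|_F^2\le T$, and $N$ has i.i.d. $\mathcal{CN}(0,1)$ entries. The input, the noise, and the state $\theta=(u,v,\alpha)\in\mathbb R^{4K}$ are independent. The state is redrawn independently in each block, and the terminals know only its law. As in [1], the capacity is $C(\rho)=T^{-1}\sup I(X;Y)$.

**Assumption 1.** The state $\theta$ has a Lebesgue density, and $\mathbb E\|\alpha\|^2<\infty$.

This includes the laws considered in [1]. An array is a *uniform linear array* (ULA) if its positions form an arithmetic progression. It is *symmetric* if they are invariant under a reflection. Define

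$$
\gamma=\begin{cases}5,&\text{the transmit array is a ULA},\\ 5,&\text{the transmit array is symmetric and }K=N_t+2,\\ 3,&\text{otherwise.}\end{cases}
$$

Let $\varepsilon=1$ if $N_t=2$, $N_r=K\ge3$ is odd, and the receive array is a ULA. Otherwise let $\varepsilon=0$.

### A. Main Result and Interpretation

**Theorem 1 (DoF for all parameters).** Let $K,N_t,N_r,T\ge1$, $M=\min\{N_t,N_r,K,T\}$, and $M_0=\min\{M,\lfloor T/2\rfloor\}$. Put

$$
E_r=2MN_r-4K+\varepsilon,\qquad E_p=2MK-3K,\qquad E_t=2MN_t-\gamma .
$$

Under Assumption 1,

$$
\lim_{\rho\to\infty}\frac{C(\rho)}{\log\rho}=\frac1{2T}\max\Big\{2M_0(T-M_0),\ 2M(T-M)+\min\{E_r,E_p,E_t\}\Big\}. \tag{2}
$$

*Proof:* See Appendix D-C. ∎

The row space of a rank-$M$ input carries $2M(T-M)$ real dimensions. The minimum in (2) counts the further dimensions carried by the precoder. They are limited by the receive array, by the paths, or by the transmit array.

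Under (1) we have $M=K$. Then (2) equals $1-1/T$ for $K=1$. For $K\ge2$ the minimum is $E_p$, and (2) equals $K(1-3/(2T))$, as in [1].

## III. Achievability via Quotient Ranks

### A. Proof Architecture

We use the following special case of [1, Proposition 1].

**Proposition 1 (Quotient-rank formula [1]).** Let the data $\xi$ and the state $\theta$ have a joint density. Let $f$ be real analytic with $\mathbb E\|f(\xi,\theta)\|^2<\infty$. If $Df$ and $D_\theta f$ have generic ranks $r_1$ and $r_0$, then, for independent standard Gaussian noise,

$$
I(\xi;\sqrt\rho f(\xi,\theta)+N)=\tfrac12(r_1-r_0)\log\rho+o(\log\rho).
$$

Our inputs will have the form $X=B[I_m,Z]$, with data in both $B$ and $Z$. We therefore need the rank of $HB$ with $B$ variable and with $B$ fixed.

Let $U$ and $V$ be the complex function spaces spanned by the entries of $a_r(u)$ and $a_t(v)^H$. For $B\in\mathbb C^{t\times m}$ of rank $m$, the entries of $b(v)=a_t(v)^HB$ span a subspace $W\subseteq V$ with $\dim_{\mathbb C}W=m$. No nonzero element of $W$ vanishes at $m$ generic points.

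The ranks below are unchanged by a change of basis, by a real change of variable, and by multiplying a function space by a nonvanishing function. This has two consequences.

*ULAs are polynomial.* A centered ULA of size $t$ spans $\cos^{t-1}(\omega v)\{q(\tan\omega v):q\in P_t\}$ for some real $\omega$. It therefore has the same ranks as $P_t$.

*Every array degenerates to a polynomial one.* At a point $v_0$ where the Wronskian of $W$ is nonzero, choose a basis $f_j=(v-v_0)^j+O((v-v_0)^m)$. Then $\epsilon^{-j}f_j(v_0+\epsilon v)\to v^j$. Hence replacing $W$ by $P_m$ cannot increase a generic rank, and the same holds for $U$ and $V$. We call this limit *zooming*.

### B. The Transmit-Side Ranks

Fix generic directions $v_1,\dots,v_p$, and let $V^\perp=\{\mu\in\mathbb C^p:\sum_k\mu_kg(v_k)=0\text{ for all }g\in V\}$. Gain variations $c\in\mathbb C^p$ and direction variations $\tau\in\mathbb R^p$ define bilinear forms

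$$
\Phi_{c,\tau}(\mu,g)=\sum_{k}\mu_k\big(c_kg(v_k)+\tau_kg'(v_k)\big),\qquad (\mu,g)\in V^\perp\times V .
$$

Let $\mathcal L$ be the real space of these forms, and put $\kappa_p=3p-\dim\mathcal L$. We have $\Phi_{c,\tau}=0$ exactly when some $\Xi\in\operatorname{End}V$ satisfies

$$
(\Xi g)(v_k)=c_kg(v_k)+\tau_kg'(v_k)\qquad(g\in V,\ k\le p). \tag{3}
$$

Thus $\kappa_p$ counts the path variations that a change of input can imitate.

**Lemma 1 (Transmit ambiguity).** Let $t\ge2$ and $p\ge t+2$. Then $\kappa_p=5$ if the transmit array is a ULA, or if it is symmetric and $p=t+2$. Otherwise $\kappa_p=3$.

*Proof:* See Appendix A-A. ∎

Let $\mathcal S_p$ be the real space of tuples $\lambda\in W^p$ with

$$
\sum_kg(v_k)\lambda_k=0\quad(g\in V),\qquad \lambda_k(v_k)=0,\qquad \operatorname{Re}\lambda_k'(v_k)=0\quad(k\le p).
$$

It is the annihilator of $\mathcal L$ in $V^\perp\otimes W$ under the pairing $\operatorname{Re}\Phi(\lambda)$. Let $\mathcal S_p^c$ be the complex subspace on which all $\lambda_k'(v_k)$ vanish. Extension by zero embeds $\mathcal S_p$ in $\mathcal S_{p+1}$.

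**Lemma 2 (Generic precoders have maximal rank).** Let $2\le m\le t$, and let $W$ and the $v_k$ be generic. Then $\mathcal S_p=0$ for $p\le t+1$. For $p\ge t+2$,

$$
\dim\mathcal S_p=\big(2m(p-t)-3p+\kappa_p\big)^+ . \tag{4}
$$

The codimension $e$ of $\mathcal S_p^c$ in $\mathcal S_p$ is at most $p-1$. If $m\ge4$, then $e\ge\min\{p-5,\dim\mathcal S_p\}$.

*Proof:* See Appendix A-B. ∎

### C. The Joint and Conditional Output Ranks

**Proposition 2 (Joint rank).** For $2\le m\le\min\{t,n,K\}$, the generic rank of $(\theta,B)\mapsto HB\in\mathbb C^{n\times m}$ is at least

$$
\min\{2mn,\ 2mK+K,\ 2mt+4K-\gamma\}.
$$

*Proof:* See Appendix B. ∎

**Lemma 3 (Conditional rank).** Let $2\le m\le\min\{t,n\}$, and let $B$ be any matrix of rank $m$. The generic rank of $\theta\mapsto HB$ is $\min\{4K,2mn\}$, unless $m=2$ and $n=K$ is odd. In that case it is at least $4K-1$, and for $t=2$ it equals $4K-\varepsilon$.

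*Proof:* See Appendix C. ∎

**Proposition 3 (Achievability).** The right side of (2) is a lower bound on $\liminf C(\rho)/\log\rho$.

*Proof:* For $1\le m\le M$, take $X=B[I_m,Z]$ with independent Gaussian $B$ and $Z$, scaled to meet the power constraint. Generically $HB$ has rank $m$, as one sees by keeping only $m$ paths. The map $(A,Z)\mapsto[A,AZ]$ is an immersion where $A$ has full column rank. Therefore

$$
r_1-r_0=2m(T-m)+\operatorname{rank}D_{(\theta,B)}(HB)-\operatorname{rank}D_\theta(HB).
$$

This is at least $2m(T-m)$, so Proposition 1 gives the first term of (2). For $M=1$ that term is the maximum. For $M\ge2$, take $m=M$. The last rank is at most $4K-\varepsilon$ by Lemma 3, and Proposition 2 gives the second term. ∎

## IV. Converse via Genie-aided Bounds

### A. A Bound over All Singular-Value Scales

As in [1], we reveal side information and sort the inputs by their singular values. The next result does so for all scales at once.

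**Proposition 4 (Rank converse).** Let $S=S(\theta)$ be smooth and of constant rank on an open set of full measure. Suppose $S$ determines a subspace of complex dimension $\nu$ containing the columns of $H$. Put $q=\min\{t,T,\nu\}$, and let $0=d_0\le d_1\le\dots\le d_q$ be integers.

Suppose that, for each $i\le q$ and every $B\in\mathbb C^{t\times i}$ of rank $i$, the restriction of $D_\theta(HB)$ to $\ker DS$ has rank at least $d_i$ for almost every $\theta$. Then

$$
\overline D:=\limsup_{\rho\to\infty}\frac{2T\,C(\rho)}{\log\rho}\le\max_{0\le i\le q}\big[2i(\nu+T-i)-d_i\big].
$$

*Proof:* See Appendix D-A. ∎

### B. Three Choices of Side Information

Write $H=A_rG$, where $A_r=[a_r(u_1),\dots,a_r(u_K)]$ and the $k$th row of $G$ is $\alpha_ka_t(v_k)^H$.

**Proposition 5.** The following choices are admissible in Proposition 4.

- (a) $S$ is constant, $\nu=n$, $d_1=2R$, and $d_i$ for $i\ge2$ is the lower bound in Lemma 3.
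- (b) If $n\ge K$: $S=u$, $\nu=K$, $d_1=2K$, and $d_i=3K$ for $i\ge2$.
- (c) If $n\ge t\ge2$ and $K\ge t+2$: $S=(u,\operatorname{col}G)$, $\nu=t$, and $d_i=\gamma$ for $i\ge2$. Here $d_1=3$ if $t=2$, and $d_1=2$ otherwise.

*Proof:* See Appendix D-B. ∎

These choices produce $E_r$, $E_p$, and $E_t$, respectively.

## V. Discussions

### A. Dependence on the Number of Paths

For $N_t=N_r=4$ and $T=8$, Theorem 1 gives the following values for all element positions.

| $K$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | $\ge8$ |
|---|---|---|---|---|---|---|---|---|
| $2T\cdot$DoF | 14 | 26 | 39 | 48 | 44 | 40 | 36 | 32 |

Condition (1) covers only $K\le3$. The maximum occurs at $K=4$. Each further path then costs its four real parameters, until the Rayleigh value is reached.

### B. Dependence on the Array Geometry

Every linear array has three ambiguous dimensions: a common complex gain and a common shift of the departure directions. Such ambiguities are familiar from array calibration [12]. A ULA has two more, because real Möbius maps preserve $P_t$. For $N_t=T=4$ and $N_r\ge2K$, the values of $2T\cdot$DoF are as follows.

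| Transmit positions | $K=5$ | $K=6$ | $K\ge7$ |
|---|---|---|---|
| $0,1,2,3$ | 25 | 27 | 27 |
| $0,1,3,4$ | 25 | 27 | 29 |
| $0,1,2,4$ | 25 | 29 | 29 |

At the receiver, uniform spacing can help instead. When $\varepsilon=1$, the channel matrix lies on a hypersurface, and for $T\ge3$ this frees one real dimension for data.

## VI. Conclusion

Theorem 1 gives the capacity pre-log of the blockwise memoryless multipath channel with linear arrays for all parameters. One SNR-independent input attains it. Directions that persist across several gain blocks define a different channel, which is not treated here.

## Appendix A. Transmit-Side Ranks

Put $r=p-t\ge2$. For $V=P_t$, the elements of $V^\perp$ are $\mu_k=q(v_k)/\prod_{l\ne k}(v_k-v_l)$ with $q\in P_r$. The forms in $\mathcal L$ then become

$$
\Phi(q,g)=C(qg)+\zeta(qg'), \tag{5}
$$

where $C$ is any complex functional and $\zeta$ is any functional that is real on real polynomials.

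In monomial bases, these are the $r\times t$ matrices whose entries are affine along each antidiagonal, with real slopes. The $p-3$ slopes are the values of $\zeta$ on the monomials of $P_{p-3}$. Call this space $\mathcal L_0$, and let $\mathcal A$ be the space obtained by allowing complex slopes. Then

$$
\dim\mathcal L_0=3p-5,\qquad\dim_{\mathbb C}\mathcal A=2p-4 .
$$

For the actual array we write $V=\operatorname{span}\{e^{\mathrm ix_jv}\}$.

### A. Proof of Lemma 1

Constant vectors $c$ and $\tau$ satisfy (3), because $V$ is closed under differentiation. So $\kappa_p\ge3$. A ULA has $\kappa_p=5$ by the count above.

In (3), $\Xi$ and $(c,\tau)$ determine each other, so $\kappa_p$ is nonincreasing in $p$. Zooming gives $\kappa_p\le5$.

Suppose $V$ has a real basis, as a centered symmetric array does, and $r=2$. In real bases, the real parts of the forms span at most $2t$ dimensions. The imaginary parts $\Phi_{\operatorname{Im}c,0}$ span at most $p-1$. Hence $\dim\mathcal L\le3p-5$, and $\kappa_p=5$.

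It remains to prove $\kappa_p\le3$ in two cases:

- (i) the array is not symmetric, and $r=2$;
- (ii) the array is symmetric but not a ULA, and $r=3$.

*A reference family.* Center the array. For $a=(a_2,\dots,a_t)$, let $V_a$ be the solution space of $\partial^t+\sum_da_d\partial^{t-d}$. The zoomed array is $V_{a(\epsilon)}$, where $a(\epsilon)$ lists the coefficients of $\prod_j(z-\mathrm i\epsilon x_j)$.

In case (i), put $a^\circ(\epsilon)=\operatorname{Re}a(\epsilon)$. In case (ii), let $a^\circ(\epsilon)$ come from the centered ULA with the same $\sum x_j^2$. In both cases (3) has a solution space of dimension at least five for $V_{a^\circ}$. Moreover,

$$
a(\epsilon)-a^\circ(\epsilon)=\epsilon^d(\eta\,\mathbf e_d+o(1)),\qquad\eta\ne0,\qquad r+1\le d\le t,
$$

where $\mathbf e_d$ is a coordinate vector. In case (i), $d$ is odd and $\eta$ is imaginary. In case (ii), $d$ is even and $\eta$ is real.

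*First-order perturbation.* Let $\partial^{-1}$ denote integration from $0$. The operator $E_a=(1+\sum_da_d\partial^{-d})^{-1}$ maps $P_t$ onto $V_a$. Thus (3) describes the kernel of the real-linear map

$$
\mathcal T_a(c,\tau,\Xi)=\Big[g\mapsto\big(c_kE_ag+\tau_k(E_ag)'-E_a\Xi g\big)(v_k)\Big]_{k\le p},\qquad g\in P_t .
$$

The cokernel of $\mathcal T_0$ is $\mathbb C^{r\times t}/\mathcal L_0$. Its kernel has dimension five and contains the operators $\Xi_0=v\partial$ and $\Xi_1=v^2\partial-(t-1)v$.

Take the Schur complement of $\mathcal T_a$ with respect to a maximal invertible block of $\mathcal T_0$. It is analytic in $a$ and vanishes at $a^\circ(\epsilon)$. Its value at $a(\epsilon)$, divided by $\epsilon^d$, therefore converges to a map that sends $\Xi$ to the class of $-\eta[\Xi,\partial^{-d}]$. It suffices to show that the images of $\Xi_0$ and $\Xi_1$ are independent for some choice of the $v_k$.

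Direct calculation gives $[\Xi_l,\partial^{-d}]v^j=d\,\beta_l(j)\,v^{j+d+l}$, where

$$
\beta_0(j)=\frac{j!}{(j+d)!},\qquad\beta_1(j)=\frac{j!\,(2j+d+2-t)}{(j+d+1)!}.
$$

Let $h_k$ be the complete symmetric polynomials in $v_1,\dots,v_p$, with $h_k=0$ for $k<0$. The divided difference of $v^{p-1+k}$ at these points is $h_k$. Up to the factor $-\eta d$, the two matrices therefore have entries $\beta_l(j)h_{b+j+d+l-p+1}$, for $0\le b<r$ and $0\le j<t$.

The antidiagonals $b+j=t-1$ and $b+j=p-1-d$ are distinct, and each has $r$ entries. Take the $(r-1)$th difference along each. In case (i) the imaginary parts of these two functionals vanish on $\mathcal L_0$, and in case (ii) their real parts do. The resulting $2\times2$ determinant is a nonzero multiple of

$$
c'\,h_1h_{d-r}-\Delta_0\Delta_1h_{d-r+1}. \tag{6}
$$

Here $c'$ is a constant, $\Delta_0$ is an $(r-1)$th difference of $\beta_0$, and $\Delta_1$ is that of $\beta_1$ on $t-r,\dots,t-1$.

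The sequence $\beta_0$ is strictly decreasing and strictly convex, so $\Delta_0\ne0$. The values of $\beta_1$ at $t-1,t-2,t-3$ are proportional to

$$
(t-1)(t-2),\qquad(t-2)(t+d-2),\qquad(t+d-4)(t+d-1).
$$

Their first and second differences are $(t-2)(d-1)$ and $(d-2)(d+1)$, so $\Delta_1\ne0$. Since $d-r+1\ge2$ and $h_1,\dots,h_p$ are algebraically independent, (6) is a nonzero polynomial. ∎

### B. Proof of Lemma 2

We first count the matrices of low rank in $\mathcal A$.

**Sublemma 1.** Let $1\le\ell\le\min\{r-2,t-3\}$. The matrices in $\mathcal A$ of rank at most $\ell$ form a variety of complex dimension at most $4\ell$. The pairs of such matrices with equal slopes form a variety of complex dimension at most $6\ell-2$.

*Proof:* Dimensions in this proof are complex, and polynomials are viewed as binary forms. In $P_r\otimes P_t$, with variables $y,v$, the space $\mathcal A$ is the annihilator of the multiples of $(y-v)^2$. Its zero-slope subspace is the annihilator of the multiples of $y-v$. So both varieties are invariant under Möbius maps.

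*Reduction to a corner.* After a generic Möbius map, a matrix of rank $\ell'\le\ell$ has an invertible leading $\ell'\times\ell'$ block. Indeed, it suffices that the Wronskians of its left and right kernels do not vanish at infinity.

Every entry with both indices at least $\ell$ is then determined by entries on earlier antidiagonals. Each antidiagonal either has two entries in the leading $(\ell+2)\times(\ell+3)$ corner, or has two entries with both indices at least $\ell$. The only exceptions are the first and last antidiagonals, whose single entries are of these respective kinds. Two entries determine an affine sequence, so the corner determines the matrix. We may therefore assume $r=\ell+2$ and $t=\ell+3$.

*One matrix.* The left kernel contains a pencil $f\langle q_1,q_2\rangle$, with $q_1,q_2$ coprime and $\deg f=\beta\le\ell$. For fixed $\beta$, these pencils form an irreducible family of dimension $2\ell-\beta$.

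Put $w=f(q_1q_2'-q_2q_1')$, a nonzero form of degree $2\ell-\beta$. For $g\in P_{\beta+2}$, equation (5) gives

$$
0=\Phi(fq_1,q_2g)-\Phi(fq_2,q_1g)=\zeta(wg).
$$

Thus the slope $\zeta\in P_{2\ell+2}^*$ annihilates $I=wP_{\beta+2}$.

The products of the pencil with $P_t$ span all multiples of $f$ in $P_{p-1}$. Hence, given the pencil and the slope, $\Phi$ has at most $\beta$ free parameters. The total dimension is at most $(2\ell-\beta)+(2\ell-\beta)+\beta\le4\ell$.

*Two matrices.* Consider a stratum of pairs of pencils that has codimension $k$ in its family and on which $\dim_{\mathbb C}(I_1+I_2)=j$. By the same count, it contributes at most $6\ell+2-k-j$. We claim that $k+j\ge4$.

For a generic pair, $w_1$ and $w_2$ are coprime, so $j=\min\{2\ell+2,\,4+\beta_1+\beta_2\}\ge4$. Thus $j=3$ forces $k\ge1$. The value $j=2$ requires $\beta_1=\beta_2=0$ and $w_1\propto w_2$. The Wronski map on the Grassmannian is a linear projection without base points, and so has finite fibers. This forces $k\ge2\ell\ge2$. ∎

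We now prove Lemma 2. If $p\le t$, then $V^\perp=0$. If $p=t+1$, then $\lambda_k=\mu_kg$ with all $\mu_k\ne0$. In that case $g$ vanishes at every $v_k$, so $g=0$. For $r\ge2$, formula (4) says that restricting $\mathcal L$ to $V^\perp\times W$ is injective or surjective.

*The case $m\ge3$.* Zoom, and pass to a subsequence along which $\mathcal L$ converges to a subspace $\mathcal L_\infty$ of the same dimension. It contains $\mathcal L_0$ with codimension at most two. Maximal rank is an open condition, so it suffices to prove it for $\mathcal L_\infty$.

Let $\mathcal L_\infty^{(\ell)}$ be the set of elements of rank $\ell$. Such an element can annihilate $W$ only if $\ell\le t-m$, and it then does so for a set of $W$ of real codimension $2m\ell$. For generic $W$, the kernel of restriction therefore has dimension at most

$$
\max_{0\le\ell\le\min\{r,t-m\}}\big(\dim\mathcal L_\infty^{(\ell)}-2m\ell\big). \tag{7}
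$$

We bound the terms with $\ell\ge1$.

- For $\ell=r$, the term is at most $\dim\mathcal L_\infty-2mr$.
- For $\ell=r-1$, a prescribed left null vector imposes $2t$ conditions, by (5). So $\dim\mathcal L_\infty^{(\ell)}\le\dim\mathcal L_\infty-2t+2(r-1)$. Since $r-1\le t-m$, the term is again at most $\dim\mathcal L_\infty-2mr$.
- For $\ell\le r-2$, complexify through $\Phi\mapsto(\Phi,\overline\Phi)$. The complexification of $\mathcal L_0$ is the space of pairs with equal slopes. Cutting a complex cone by two hyperplanes lowers its dimension by at most two. Sublemma 1 thus gives $\dim\mathcal L_\infty^{(\ell)}\le6\ell\le2m\ell$.

Hence (7) is at most $(\dim\mathcal L_\infty-2mr)^+$, as required.

*The case $m=2$.* It suffices to find one suitable $W$. After translation and reflection, let $0=x_1<x_2=\delta<\dots<x_t$, with $\delta\le x_t-x_{t-1}$. Take $W=\langle1,g\rangle$ with $g=\sum_{j\ge2}g_je^{\mathrm ix_jv}$, where the $|g_j|$ are positive and decrease sufficiently fast.

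The kernel of $(c,\tau)\mapsto\Phi_{c,\tau}|_{V^\perp\times W}$ is isomorphic to the space of $(f_1,f_2)\in V^2$ for which

$$
\tau(v)=\frac{f_2-f_1g}{g'}
$$

is real at every $v_k$. Each generic point imposes one new condition, until $\tau$ is real everywhere. The kernel thus has dimension $\max\{4t-p,\kappa_\infty\}$, where $\kappa_\infty$ counts the pairs with $\tau$ real everywhere. It is enough to show that $\kappa_\infty\le5$, and that $\kappa_\infty\le3$ unless the array is a ULA.

Expand $1/g'$ in a geometric series about its lowest term. The frequencies of $\tau$ then lie in a locally finite subset of $[-\delta,\infty)$. If $\tau$ is real, it is consequently a finite sum with frequencies in $[-\delta,\delta]$. Let $z$ be its coefficient at $\delta$.

The function $f_2=f_1g+\tau g'$ has no frequency above $x_t$. Its top frequency shows that $f_1=c_1+c_2e^{\mathrm i\delta v}$. Its frequencies in $(x_t,x_t+\delta]$ then give

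$$
\tau=\tau_0+ze^{\mathrm i\delta v}+\bar ze^{-\mathrm i\delta v},\qquad c_2=-\mathrm ix_tz .
$$

The parameters $(c_1,\tau_0,z)$ give $\kappa_\infty\le5$.

Suppose $z\ne0$. For $2\le j<t$, the coefficient of $f_2$ at $x_j+\delta$ is $\mathrm iz(x_j-x_t)g_j$, plus $\mathrm i\bar zx_{j'}g_{j'}$ if some $x_{j'}$ equals $x_j+2\delta$. By rapid decrease, it is nonzero. Hence $x_j+\delta$ is an array frequency for every $j<t$, and the array is a ULA. This proves (4).

*The bounds on $e$.* Since $W'\subseteq V$, every $\lambda\in V^\perp\otimes W$ satisfies $\sum_k\lambda_k'(v_k)=0$. Hence $e\le p-1$.

For $m\ge4$, apply the complex version of (7) to $\mathcal A$. The top two ranks are handled as before, and the others by $4\ell\le m\ell$. Restriction of $\mathcal A$ therefore has maximal rank. Zooming gives $\dim\mathcal S_p^c\le(2mr-4p+8)^+$. Comparing this with (4) gives $e\ge\min\{p-5,\dim\mathcal S_p\}$. ∎

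## Appendix B. Proof of Proposition 2

A real functional on $\mathbb C^{n\times m}$ takes the value $\operatorname{Re}\sum_k\alpha_k\phi(u_k,v_k)$ at $HB$, for a corresponding $\phi\in U\otimes W$. It annihilates the joint differential exactly when

$$
\phi=0,\quad\operatorname{Re}(\alpha_k\phi_u)=\operatorname{Re}(\alpha_k\phi_v)=0\quad\text{at }(u_k,v_k),\qquad k\le K, \tag{8}
$$

$$
\sum_k\alpha_kg(v_k)\,\phi(u_k,\cdot)=0,\qquad g\in V. \tag{9}
$$

We must bound the generic dimension of the solution space by

$$
\max\{0,\ 2m(n-K)-K,\ 2m(n-t)-4K+\gamma\}. \tag{10}
$$

This dimension cannot decrease when the equations are rescaled and passed to a limit. In particular, we may take $U=P_n$.

### A. Separating the Gain Scales

Let $p$ be the largest integer with $2\le p\le R$ and $\mathcal S_{p-2}=0$. Let $\alpha_k\to0$ for $k>p$, with phases fixed. The sum in (9) then runs over $k\le p$, and (8) is unchanged.

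Put $\pi(u)=\prod_{k\le p}(u-u_k)$, $\omega_k=1/(\alpha_k\pi'(u_k))$, and $\lambda_k=\alpha_k\phi(u_k,\cdot)$. Partial fractions give

$$
\psi:=\frac\phi\pi=\sum_{l\le p}\frac{\omega_l\lambda_l(v)}{u-u_l}+\sum_{0\le j<n-p}u^jg_j(v),\qquad g_j\in W.
$$

The equations now say that $\lambda\in\mathcal S_p$, that $\psi$ satisfies (8) for $k>p$, and that

$$
\operatorname{Re}\big(\bar\omega_k\,\psi^{[k]}(u_k,v_k)\big)=0,\qquad k\le p. \tag{11}
$$

Here $\psi^{[k]}$ is $\psi$ without its $k$th polar term.

If $\mathcal S_R=0$, then $p=R$ and $\lambda=0$. For $n\le K$ this gives $\psi=0$. For $n>K$, each of the $K$ generic evaluations in (11) lowers a positive dimension by one, leaving $(2m(n-K)-K)^+$. So (10) holds.

Assume henceforth that $\mathcal S_R\ne0$. Then $\mathcal S_p\ne0$, and $p\ge t+2\ge m+2$. Let $\omega_l\to0$ for $3\le l\le p$, again with phases fixed. The functions $\psi$ now range over

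$$
\mathcal F=\Big\{\frac{\omega_1\lambda_1(v)}{u-u_1}+\frac{\omega_2\lambda_2(v)}{u-u_2}+\sum_{j<n-p}u^jg_j(v):\ \lambda\in\mathcal S_p,\ g_j\in W\Big\}.
$$

Since $\mathcal S_{p-2}=0$, the function $\psi$ determines $\lambda$. In this appendix, write

$$
N=\dim\mathcal F=\dim\mathcal S_p+2m(n-p).
$$

The condition $\lambda\in\mathcal S_p^c$ defines a complex subspace $\mathcal F^c$ of codimension $e$.

If $p<R$, then $\mathcal S_{p-1}\ne0$, so $p\ge t+3$. If $p=n=t+2$, then (4) gives $N\le p-3$. Consequently,

$$
K>p\ \text{ and }\ N\ge p-1\quad\Longrightarrow\quad p\ge t+3. \tag{12}
$$

We shall show that the solution space has dimension at most

$$
\big(N-p-4(K-p)\big)^+. \tag{13}
$$

If (13) is positive, then (12) and Lemma 1 give $\kappa_p=\gamma$. By (4), it then equals the last term of (10). We impose the remaining equations in three groups.

### B. The First Two Equations in (11)

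These cut out a space $\mathcal F_0\subseteq\mathcal F$. We claim that its dimension $s_0$ satisfies

$$
N-2\le s_0\le\max\{N-2,\ p-2\}. \tag{14}
$$

If $n>p$, the two equations are already independent on the functions $\psi=g_0(v)$. If $n=p$, they read

$$
\operatorname{Re}\big(\bar\omega_1\omega_2\lambda_2(v_1)\big)=0,\qquad\operatorname{Re}\big(\omega_1\bar\omega_2\lambda_1(v_2)\big)=0 .
$$

A nonzero $\lambda_l$ cannot vanish at every $v_k$. Generic ranks are invariant under permutations of the points. So none of the functionals $\lambda_l(v_k)$, $l\ne k$, vanishes on $\mathcal S_p$. The same holds on $\mathcal S_p^c$ if that space is nonzero.

This gives one condition, which suffices when $N\le p-1$. If $N\ge p$, then $\mathcal S_p^c\ne0$, because $e\le p-1$. Choose $\lambda\in\mathcal S_p^c$ with $\lambda_1(v_2)\lambda_2(v_1)\ne0$. For a generic phase of $\bar\omega_1\omega_2$, the two equations are independent on $\mathbb C\lambda$. This proves (14).

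### C. The Paths with $k>p$

Call $Q=(\alpha,u,v)$ a *point*. Let $\mathcal F_0(Q_1,\dots,Q_j)$ be the subspace satisfying (8) at these points, and let $s_j$ be its generic dimension. The decrements $\delta_j=s_{j-1}-s_j$ are at most four and nonincreasing. We claim that

$$
s_{K-p}\le\max\{s_0-4(K-p),\ p-2\}. \tag{15}
$$

Suppose not, and let $J$ be the first index with $\delta_J\le3$. Then $K>p$ and $s_J\ge p-1$. By (12), $p\ge m+3\ge5$.

*A stationary decrement.* A generic point imposes at least two conditions on any space of dimension at least two. Indeed, either evaluation is onto $\mathbb C$, or a quotient of two elements is real and nonconstant, and its gradient supplies a second condition. Since $s_J\ge4$, some $j\in\{J,J+1\}$ has $\delta_j=\delta_{j+1}=\delta\in\{2,3\}$.

We apply the exchange argument of [8], [9]. For a tuple $\mathbf Q$ of $j-1$ points, let $\Gamma(Q;\mathbf Q)\subseteq\mathbb R^4$ be the space of relations among the four conditions at $Q$ on $\mathcal F_0(\mathbf Q)$. Because $\delta_j=\delta_{j+1}$, adding a generic point to $\mathbf Q$ leaves $\Gamma$ unchanged. Exchanging the points one at a time shows that $\Gamma(\cdot\,;\mathbf Q)$ is, almost everywhere, the same function for all $\mathbf Q$ in a set of full measure.

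Let $\mathcal G$ be the sum of the spaces $\mathcal F_0(\mathbf Q)$ over that set. Finitely many summands suffice, so a generic point imposes exactly $\delta$ conditions on $\mathcal G$.

After fewer than $j$ generic points are imposed, the remaining subspace of $\mathcal G$ still contains one of the spaces $\mathcal F_0(\mathbf Q)$. Each of the first $j-1$ points therefore imposes $\delta$ conditions, and

$$
\dim\mathcal G=s_{j-1}+\delta(j-1)=s_J+\delta J .
$$

Also $N\le s_0+2\le s_J+4J+1$. Hence

$$
\dim\mathcal G\ge p-1+\delta,\qquad2\dim\mathcal G\ge N+p+2\delta-6. \tag{16}
$$

We show that no such $\mathcal G$ exists.

*The structure of $\mathcal G$.* Suppose $\delta=3$ and $\mathcal G\cap\mathrm i\mathcal G=0$. Then $\mathcal G\cap\mathcal F^c$ has at most half the dimension of $\mathcal F^c$. This gives $2\dim\mathcal G\le N+e\le N+p-1$, contrary to (16).

So if $\delta=3$, then $\mathcal G$ contains a complex line $\mathbb C\psi_0$. Consider the quotients $\chi=\psi/\psi_0$ for $\psi\in\mathcal G$. The constants account for two conditions. For every $\beta\in\mathbb C$, the vectors $\operatorname{Re}(\beta\nabla\chi)$ at a generic point are therefore parallel. Taking the coefficient of $\beta^2$ gives

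$$
d\chi_1\wedge d\chi_2=0\quad\text{for all quotients }\chi_1,\chi_2. \tag{17}
$$

Now let $\delta=2$, and suppose evaluation at a generic point is onto $\mathbb C$. Locally, each $\psi$ equals $a\psi_1+b\psi_2$ for fixed $\psi_1,\psi_2\in\mathcal G$ and real functions $a,b$. Since $\delta=2$, an element that vanishes at a point has zero gradient there. This makes $a$ and $b$ constant, so $\dim\mathcal G=2$, contrary to (16).

Thus, for $\delta=2$, all quotients by a fixed nonzero $\psi_0\in\mathcal G$ are real, and their gradients are parallel. Again (17) holds. In this case $\dim\mathcal G=\dim_{\mathbb C}(\mathcal G+\mathrm i\mathcal G)$.

*Case 1: all quotients depend on $u$ alone.* Restriction to a generic line $v=v_0$ is injective on $\mathcal G+\mathrm i\mathcal G$.

For $\delta=2$ this gives $\dim\mathcal G\le n-p+2$. Since $N\ge\max\{4,4(n-p)\}$, we obtain $2\dim\mathcal G\le N+2$.

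For $\delta=3$, counting polar and polynomial parts gives $\dim\mathcal G\le\min\{4,\dim\mathcal S_p\}+2(n-p)$. Hence $2\dim\mathcal G\le N+4$. Both bounds contradict (16), because $p\ge5$.

*Case 2: some quotient depends on $v$.* By (17), near a generic point all quotients satisfy one analytic equation $\chi_u=a(u,v)\chi_v$. An analytic solution that vanishes on a line $u=u_0$ is zero. The restriction of each $\psi$ to that line belongs to $W$, so $\dim_{\mathbb C}(\mathcal G+\mathrm i\mathcal G)\le m$. For $\delta=2$ this contradicts (16).

For $\delta=3$ we get $2m\ge\dim\mathcal G\ge p+2\ge m+5$, so $m\ge5$. Since $\mathcal G\cap\mathrm i\mathcal G\subseteq\mathcal F^c$,

$$
N+p\le2\dim\mathcal G=\dim(\mathcal G+\mathrm i\mathcal G)+\dim(\mathcal G\cap\mathrm i\mathcal G)\le2m+N-e .
$$

Thus $e\le m-3$. If $p=n$, then $\dim\mathcal S_p=N\ge p-1$. Otherwise $\mathcal S_{p-1}\ne0$, and (4) gives $\dim\mathcal S_p\ge2m-4$. In either case Lemma 2 gives $e\ge m-2$. This contradiction proves (15).

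### D. The Remaining Equations in (11)

Let $\mathcal F_1$ be the space left so far. For $3\le k\le p$, the $k$th equation is an evaluation $\operatorname{Re}(\bar\omega_k\psi(u_k,v_k))$. The value $u_k$ and the phase of $\omega_k$ are still free. Let $\mathcal E_k$ be the set of these functionals on $\mathcal F_1$.

The space $\mathcal F_1$ depends symmetrically on $v_3,\dots,v_p$. So the generic rank of a union of $j$ of the sets $\mathcal E_k$ is a function $f(j)$ of $j$ alone. It is concave, by submodularity of rank. Moreover, $f(m)=\dim\mathcal F_1$, because $\psi(u,\cdot)\in W$ and $p-2\ge m$. Since $f$ is integer valued, $f(j)\ge\min\{j,\dim\mathcal F_1\}$.

Rado's theorem [13] states that finitely many sets of vectors have linearly independent representatives if every union of $j$ of them has rank at least $j$. We can therefore choose $\min\{p-2,\dim\mathcal F_1\}$ independent equations. Together with (14) and (15), this proves (13). ∎

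## Appendix C. Proof of Lemma 3

### A. Reduction to Secant Dimensions

We use the following theorem [6], [7, Theorem 1.2]. Embed $(\mathbb P^1)^3$ in degrees $d_1\ge d_2\ge d_3\ge1$. Sums of $K$ points of its affine cone have a closure of complex dimension $\min\{4K,\prod(d_j+1)\}$, with two exceptions. These are degrees $(2a,1,1)$ with $K=2a+1$, and degrees $(2,2,2)$ with $K=7$. In each exception the dimension is one less.

For $U=P_n$ and $W=P_m$, the conditional map is

$$
\theta\mapsto\sum_k(\operatorname{Re}\alpha_k,\operatorname{Im}\alpha_k)\otimes(u_k^a)_{a<n}\otimes(v_k^j)_{j<m}.
$$

Its complexification parameterizes these sums in degrees $(n-1,m-1,1)$. Zooming gives the stated lower bounds, and $\min\{4K,2mn\}$ is always an upper bound.

Every two-element array is a ULA. So for $t=2$ and odd $n=K$, a receive ULA gives rank exactly $4K-1$.

### B. Only Receive ULAs Are Defective

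Let $t=2$, let $n=K\ge3$ be odd, and take $W=P_2$. Suppose (8) has a nonzero solution for all parameter values. We prove that the receive array is a ULA.

*Reduction to three paths.* Choose a basis $f_j=u^j+O(u^K)$ of $U$, and put $F=f_{K-1}$. Write a solution of unit norm as $\phi=\sum_jf_j(u)g_j(v)$. Place paths $4,\dots,K$ at $u_k=\epsilon\tilde u_k$, with generic parameters.

Since $K-3$ is even, the cited theorem shows that their equations form an invertible system on $P_{K-3}\otimes P_2$. Hence $\epsilon^jg_j=O(\epsilon^{K-3})$ for $j<K-3$. Letting $\epsilon\to0$ shows that any three paths admit a nonzero solution in $U_0\otimes P_2$, where $U_0=\langle F,F',F''\rangle$.

Let $L_1,L_2,L_3$ be the Lagrange basis of $U_0$ at generic $u_1,u_2,u_3$. Put $\ell_{kl}=L_l'(u_k)$, which is nonzero for $k\ne l$. The conditions on $\phi$ and $\phi_v$ give $\phi=\mathrm i\sum_l\mu_l\alpha_l^{-1}L_l(u)(v-v_l)$ with real $\mu_l$. The three conditions on $\phi_u$ must then have zero determinant. For all unimodular gains, this means

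$$
\prod_{(k,l)}\operatorname{Im}(\ell_{kl}\alpha_k/\alpha_l)=\prod_{(k,l)}\operatorname{Im}(\ell_{lk}\alpha_l/\alpha_k), \tag{18}
$$

where $(k,l)$ runs over $(1,2),(2,3),(3,1)$.

*The function $F$ can be taken real.* Comparing the zeros of the two sides of (18) shows that $\ell_{12}\ell_{21}$ is real. As $u_3\to0$, the span of $L_1,L_2$ tends to $\langle F,F'\rangle$. With $z=F/F'$, the product tends to

$$
-\frac{z'(u_1)z'(u_2)}{(z(u_1)-z(u_2))^2}.
$$

Now let $u_2\to0$. Since $z(0)=0$ and $z'(0)=1/(K-1)$, the function $(F'/F)'$ is real. After a shift of the array origin, $F$ is therefore real. Equation (18) becomes

$$
\ell_{12}\ell_{23}\ell_{31}+\ell_{21}\ell_{32}\ell_{13}=0. \tag{19}
$$

*A quadratic relation.* Equation (19) is the classical three-tangent condition for a conic. To use it, fix $u_1,u_2$ and choose a basis $A_1,A_2,A_3$ of $U_0$. Let $A_1$ vanish doubly at $u_2$, let $A_2$ vanish doubly at $u_1$, and let $A_3$ vanish at both points. Then

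$$
L_3=\frac{A_3}{A_3(u_3)},\qquad L_l=\frac{A_l-A_l(u_3)L_3}{A_l(u_l)}\quad(l=1,2).
$$

Substitution turns (19) into $(A_1A_2/A_3^2)'(u_3)=0$. Thus $F,F',F''$ satisfy a nonzero quadratic relation. Their orders of vanishing at $0$ force it to have the form

$$
FF''-\tfrac{K-2}{K-1}F'^2+aFF'+bF^2=0 .
$$

The function $f=F^{1/(K-1)}$ is analytic near $0$ and vanishes there. It satisfies $f''+af'+bf/(K-1)=0$. A repeated characteristic root is impossible, because $F$ is a sum of pure exponentials. Hence $F$ is proportional to $(e^{z_1u}-e^{z_2u})^{K-1}$.

This function has $K$ exponents in arithmetic progression. Since $F\in U$, they are exactly the exponents of the receive array. ∎

## Appendix D. Converse and Final Assembly

### A. Proof of Proposition 4

All constants below are independent of $\rho$ and of the input law. Put $s_i=\lceil\log^+(\sqrt\rho\,\sigma_i(X))\rceil$ for $i\le q$, and $s_{q+1}=0$. Jensen's inequality gives $\mathbb Es_1\le\frac12\log\rho+O(1)$. Hence $\mathsf H(s_1,\dots,s_q)=O(\log\log\rho)$.

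Let $Z=\sqrt\rho HX$. Since $S$ is independent of $X$,

$$
I(X;Y)\le I(X;Y\mid S)=I(Z;Y\mid S)-I(\theta;Y\mid X,S). \tag{20}
$$

*The output term.* The integer $L=1+\lfloor\|H\|_2\rfloor$ has finite entropy and finite second moment. Express $Z/L$ in an orthonormal basis of the subspace determined by $S$. It is then a $\nu\times T$ matrix of rank at most $q$, and its $i$th singular value is at most $e^{s_i}$.

Gaussian elimination with complete pivoting writes this matrix, up to permutations, as $\sum_{i\le q}\pi_ia_ib_i^{\mathsf T}$. The vectors $a_i,b_i$ begin with $i-1$ zeros and a one, and all their entries have modulus at most one. The triangular factors have bounded inverses, and $|\pi_{i+1}|\le2|\pi_i|$. The leading $i\times i$ block therefore shows that $|\pi_i|=O(e^{s_i})$.

Quantize $\pi_i$ with unit step, and the free entries of $a_i,b_i$ with step $e^{-s_i}$. These are $\nu+T-2i+1$ complex numbers, each with $O(e^{2s_i})$ possible values. They give an approximation $\widehat Z$ with $\|Z-\widehat Z\|_F=O(L)$.

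We have $h(Y\mid S)\le\mathsf H(\widehat Z\mid S)+h(Y-\widehat Z)$, and $Y-\widehat Z$ has bounded second moment. Hence

$$
I(Z;Y\mid S)\le\sum_{i\le q}2(\nu+T-2i+1)\,\mathbb Es_i+O(\log\log\rho). \tag{21}
$$

*The conditional term.* Fix $\eta\in(0,1)$ and an orthonormal $q$-frame $E_0$ in $\mathbb C^t$. At almost every $\theta_0$, we can choose $d_q$ real coordinates of $HE_0$ whose differentials are independent on $\ker DS$. We choose them in stages, taking $d_i-d_{i-1}$ of them from the first $i$ columns at stage $i$.

For a nearby frame $E$, let $w$ denote the same coordinates of $HE$. By the constant-rank theorem, $S$ is locally equivalent to a submersion $S'$. Complete $(S',w)$ to a chart with linear coordinates. On a small ball about $\theta_0$, this chart is bi-Lipschitz, uniformly for $E$ near $E_0$.

Take finitely many such balls, make them disjoint, and remove the states where the density exceeds a large constant. This gives sets $\Omega_j$ of positive probability, with total probability at least $1-\eta$. Given $\theta\in\Omega_j$, the pair $(S',w)$ has bounded support and bounded density. Thus $h(w\mid S',\Omega_j)\ge-O_\eta(1)$.

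Suppose $E$ consists of the leading left singular vectors of a fixed input $x$. From $Y$ and $x$, each coordinate chosen at stage $i$ can be estimated with mean squared error $O_\eta(e^{-2s_i})$. When $s_i=0$, a constant estimate suffices. Gaussian maximum entropy now gives

$$
I(\theta;Y\mid X=x,S,\Omega_j)\ge\sum_i(d_i-d_{i-1})s_i-O_\eta(1).
$$

The index $j$ is a function of $\theta$, so conditioning on it cannot increase this mutual information. Averaging over $j$ yields

$$
I(\theta;Y\mid X=x,S)\ge(1-\eta)\sum_i(d_i-d_{i-1})s_i-O_\eta(1). \tag{22}
$$

The set of frames is compact, so one constant serves for all $x$.

Insert (21) and (22) into (20), and sum by parts:

$$
I(X;Y)\le\sum_{i=1}^q\big[2i(\nu+T-i)-d_i\big]\,\mathbb E(s_i-s_{i+1})+\eta d_q\,\mathbb Es_1+O_\eta(\log\log\rho).
$$

The weights $\mathbb E(s_i-s_{i+1})$ are nonnegative, and their sum is at most $\frac12\log\rho+O(1)$. Let $\rho\to\infty$, and then $\eta\to0$. ∎

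### B. Proof of Proposition 5

(a) For one column, $HB=\sum_k\alpha_kb(v_k)a_r(u_k)$, and the gains alone give rank $2R$. Lemma 3 covers $i\ge2$.

(b) Generically $A_r$ is injective, so it suffices to consider the rows $\alpha_kb(v_k)$ of $GB$. Each contributes rank two for $i=1$. For $i\ge2$ each contributes three, since $b(v_k)$ and $b'(v_k)$ are generically independent.

(c) The columns of $H$ lie in $A_r\operatorname{col}G$, and generically $H$ is injective. A variation in $\ker DS$ has $\delta u=0$ and $\delta G=G\Xi$. With $c_k=\delta\alpha_k/\alpha_k$ and $\tau_k=\delta v_k$, this is (3) for $p=K$. So $\dim\ker DS=\gamma$ by Lemma 1.

If $\delta(HB)=H\Xi B=0$, then $\Xi B=0$. Hence $c_kb(v_k)+\tau_kb'(v_k)=0$ for every $k$. For $i\ge2$ this generically forces $c=\tau=0$, so the rank is $\gamma$.

For $i=1$, scalar matrices $\Xi$ give rank two. If $t=2$, the polynomial model shows that the matrices $\Xi$ span $\mathbb C^{2\times2}$ over $\mathbb C$. They cannot all preserve $\mathbb CB$, so the rank is at least three. ∎

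### C. Proof of Theorem 1

By Proposition 3, it remains to bound $\overline D$ by the maximum in (2).

If $M=1$, use Proposition 5(a) when $n\le K$, and 5(b) otherwise. Both give $\overline D\le2(T-1)=2M_0(T-M_0)$.

Let $M\ge2$. We use two elementary facts. First, $2i(T-i)\le2M_0(T-M_0)$ for $i\le M$. Second, $2i(\nu+T-i)$ increases for $i\le\min\{\nu,T\}$. Also,

$$
E_r-E_p=2M(n-K)-K+\varepsilon. \tag{23}
$$

*Case 1: $E_t<\min\{E_r,E_p\}$.* If $K\le t+1$, then $E_p\le(2M-3)(t+1)\le2Mt-5\le E_t$. If $n\le t$, then $E_r<E_t$. Hence $K\ge t+2$, $n>t$, and $M=\min\{t,T\}$.

Apply Proposition 5(c), noting that $2i(t+T-i)=2tT-2(t-i)(T-i)$. Every term is at most $2tT-\gamma$, which equals $2M(T-M)+E_t$.

*Case 2: $E_p$ is the minimum.* By (23), $n>K$, so $M=\min\{t,T,K\}$. Proposition 5(b) gives

$$
\overline D\le\max\{2(T-1),\ 2M(T-M)+E_p\}.
$$

*Case 3: $E_r$ is the minimum and $E_r<E_p$.* By (23), we cannot have $M=K<n$. So $M=\min\{t,T,n\}$, and we apply Proposition 5(a).

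The term $i=1$ is $2(T-1)+2(n-K)^+$. For $n\le K$ it is at most $2M_0(T-M_0)$. For $n>K$ it is at most the term $i=2$.

Apart from the exception in Lemma 3, each term with $i\ge2$ equals

$$
\max\{2i(T-i),\ 2i(n+T-i)-4K\},
$$

which is at most the maximum in (2). In the exception, $i=2$, $n=K\ge3$ is odd, and the term is at most $4T-7$. There are three possibilities.

- If $M\ge3$, it is at most the term $i=3$, which equals $2K+6T-18$.
- If $T=2$, it is at most $1<2(T-1)$.
- Otherwise $t=M=2$. By Lemma 3, the term equals $4(T-2)+\varepsilon=2M(T-M)+E_r$.

The upper and lower bounds agree in every case. The limit therefore exists and equals (2). ∎
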